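\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand\Ham{\operatorname{Ham}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Int{\operatorname{Int}}
\newcommand\Id{\operatorname{Id}}
\newcommand\area{\operatorname{area}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[The autonomous norm of integrable diffeomorphisms]{On the autonomous norm of integrable Hamiltonian diffeomorphisms of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53; Secondary 37, 57}

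\begin{abstract}
Let $\B\Sigma$ be a closed surface with an area form. The autonomous norm on $\Ham(\B\Sigma)$ is known to be unbounded. We prove that it is bounded by a universal constant on integrable diffeomorphisms of finite type, in particular on all Hamiltonian diffeomorphisms which preserve a Morse--Bott function. Hence the autonomous norm is equivalent to the word norm defined by these maps. This answers the integrable part of a question of Brandenbursky and Khanevsky in the finite type case.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\B\Sigma$ be a closed connected oriented surface with an area form $\omega$. A smooth function $H$ on $\B\Sigma$ determines a vector field $X_H$ by $dH=\omega(X_H,\cdot)$. Its time-one map $\varphi_H$ is called \emph{autonomous}. These maps generate the group $\Ham(\B\Sigma)$ \cite{Ba}, and the \emph{autonomous norm} $\|f\|_{\Aut}$ is the least number of them whose product is $f$.

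This norm is unbounded on the sphere \cite{GG}, on hyperbolic surfaces \cite{Br} and on the torus \cite{BKS}. So are the smaller word norms generated by integrable maps and by maps of zero entropy \cite{BM}. All these lower bounds come from quasi-morphisms. Brandenbursky and Khanevsky \cite[Section 5]{BKh} asked whether the three norms are equivalent. They showed that an integrable map need not be a $C^0$-limit of autonomous ones, and there is a similar gap in Hofer's metric \cite{Kh}. A positive answer requires an upper bound for the autonomous norm. The closest earlier result is the bound $3$ on $\Ham(\B R^{2n})$ \cite{BK}, which depends on infinite volume.

We work with the following class of maps. A \emph{model annulus} is a closed subset of $\B\Sigma$ identified with $\B R/\B Z\times[\alpha,\beta]$ so that $\omega=d\theta\wedge dI$. Its \emph{circles} are the level sets of $I$. A \emph{system of annuli} for $f$ is a finite, possibly empty, collection of disjoint model annuli which $f$ permutes, taking circles to circles. We require that a power of $f$ which preserves one of the annuli preserves each of its two boundary circles.

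We say that $f\in\Ham(\B\Sigma)$ is \emph{integrable of finite type} if there are a system of annuli, an integer $p\geq1$ and a smooth $f$-invariant function $G$, constant on each circle, such that $f^p=\varphi_G$ outside a compact subset of the interior of the annuli. The number of annuli and the integer $p$ are arbitrary. Autonomous maps belong to this class, with no annuli. By Proposition \ref{P:Bott}, so does every Hamiltonian diffeomorphism which preserves a non-constant Morse--Bott function.

\begin{thm*}\label{T:main}
There is a constant $C$, independent of the surface, such that $\|f\|_{\Aut}\leq C$ for every $f\in\Ham(\B\Sigma)$ which is integrable of finite type.
\end{thm*}

Denote by $\|\cdot\|_{\Int}$ the word norm generated by the integrable maps of finite type, and by $\|\cdot\|_{\overline{\Int}}$ the one generated by their $C^\infty$-limits.

\begin{cor}\label{C:main}
We have $\|f\|_{\Int}\leq\|f\|_{\Aut}\leq C\|f\|_{\Int}$ for all $f\in\Ham(\B\Sigma)$. The norm $\|\cdot\|_{\overline{\Int}}$ is equivalent to these two, with a constant depending on $\B\Sigma$.
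\end{cor}

\begin{rem}
The question in \cite{BKh} is more general than what we prove. It allows any first integral which is nowhere locally constant, and it also concerns all maps of zero entropy. We do not settle these cases.
\end{rem}

The main difficulty is already present for products of Dehn twists about disjoint circles in a disc. Twists about concentric circles combine into one flow, but twists about branching families of circles do not. Splitting the family into concentric ones only gives a bound logarithmic in the number of circles. There is no room to pull the generations apart, since each of them may fill almost the whole disc. We show that a single commutator can collect the twists of all generations at once (Proposition \ref{P:transport}), provided they are suitably placed. We then split an arbitrary family into boundedly many suitable ones and a remainder of small area.

The standard ideas that we borrow are the displacement trick of \cite{BIP}, Mather's repetition trick \cite{Mat}, the heavy path decomposition of a tree \cite{ST}, and the one-third trick for dyadic intervals.

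\section{Preliminaries}

\subsection{Norms on discs}

A \emph{disc} is the interior of a smooth closed disc with an area form. For a disc $D$, the group $\Ham(D)$ consists of all compactly supported area-preserving diffeomorphisms. We write $\|\cdot\|_D$ for its autonomous norm, defined by functions with compact support in $D$. This norm does not change when the area form is rescaled. For elements of disjoint discs, the norm of the product is at most the maximum of the norms.

The following is a standard consequence of Moser's theorem \cite{Mo}.

\begin{lem}\label{L:Moser}
Let $K$ be a finite disjoint union of closed discs, or of closed annuli, and let $i_0,i_1\colon K\to D$ be embeddings which preserve the area form. In the case of annuli, assume that the two embeddings have the same nesting pattern and the same inner boundary circles, and that corresponding circles enclose equal areas. Then $i_1=c\circ i_0$ for some $c\in\Ham(D)$.
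\end{lem}

Thus a diffeomorphism supported in a disc can be transplanted to any larger disc, and the result is unique up to conjugation. Also, finitely many disjoint closed discs in $D$ of total area less than $a\leq\area(D)$ lie in a disc of area $a$ inside $D$.

\begin{lem}\label{L:comm}
If $D\subset D'$ and $\area(D')>2\area(D)$, then $\|[f,g]\|_{D'}\leq4$ for all $f,g\in\Ham(D)$.
\end{lem}

\begin{proof}
By Lemma \ref{L:Moser}, some conjugate $a$ of a half-turn, cut off near $\partial D'$, displaces a closed disc containing both supports. The map $a$ is autonomous and $[f,g]=[[f,a],g]$. The right side is a product of four conjugates of $a^{\pm1}$.
\end{proof}

\begin{lem}\label{L:halving}
Let $\Lambda\geq1$, and let $D_0\supset\dots\supset D_m$ be discs with $\area(D_k)\leq2^{-k}a$. Let $F_k\in\Ham(D_k)$, with $F_m=\Id$. Suppose that each $F_kF_{k+1}^{-1}$ has norm at most $K$ in a disc of area $\Lambda\area(D_k)$ containing $D_k$. Then $\|F_0\|_D\leq K+4$ for every disc $D\supset D_0$ of area greater than $4\Lambda a$.
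\end{lem}

\begin{proof}
Choose a disc $E\subset D$ of area $2\Lambda a$, and disjoint discs $E_0,\dots,E_{m-1}$ in $E$ with $\area(E_k)=2^{-k}\Lambda a$. Transplant $D_k$ into $E_k$, and let $X_k$ and $Y_k$ be the resulting copies of $F_k$ and $F_{k+1}$. Put $X=\prod X_k$ and $Y=\prod Y_k$. Then $\|XY^{-1}\|_E\leq K$.

By Lemma \ref{L:Moser} there is $c\in\Ham(E)$ with $cYc^{-1}=\prod_{k\geq1}X_k$. Hence $X_0=(XY^{-1})[Y,c]$. Since $X_0$ is conjugate to $F_0$, Lemma \ref{L:comm} finishes the proof.
\end{proof}

\subsection{Multitwists}

A \emph{twist} of a model annulus is a map $(\theta,I)\mapsto(\theta+\rho(I),I)$. A \emph{multitwist} in a disc $D$ is an element of $\Ham(D)$ which is a twist on each of finitely many disjoint model annuli and the identity elsewhere. On each annulus we normalize $I$ to be the area enclosed by the circle. The integer $\rho(\alpha)-\rho(\beta)$ is the \emph{degree} of the twist.

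\begin{lem}\label{L:multi}
Let $w$ be a multitwist in $D$.
\begin{enumerate}
\item If all its degrees vanish, or if its annuli are linearly ordered by nesting, then $w$ is autonomous.
\item Let $w'$ be a multitwist with the same nesting pattern and degrees. If the range of $I$ on each annulus of $w'$ is contained in its range on the corresponding annulus of $w$, then $\|w\|_D\leq\|w'\|_D+1$.
\end{enumerate}
\end{lem}

\begin{proof}
A twist of degree zero is generated by a function of $I$, extended by a constant inside the annulus and by zero outside. If all degrees vanish, the sum of these functions generates $w$. Linearly nested annuli can be made round and concentric by Lemma \ref{L:Moser}, and then $w$ is generated by a radial function. For (2), Lemma \ref{L:Moser} conjugates $w'$ to a multitwist supported in subannuli of the annuli of $w$. It differs from $w$ by a multitwist with all degrees zero.
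\end{proof}

\subsection{Reduced diffeomorphisms}

An area-preserving diffeomorphism $f$ of $\B\Sigma$, or an element of $\Ham(D)$, is \emph{reduced} if it has a system of annuli such that some positive power of $f$ is the identity outside a compact subset of their interior. The closures of the components of the complement of the annuli are the \emph{pieces}.

We use Ker\'ekj\'art\'o's theorem \cite{CK}: an orientation-preserving periodic homeomorphism of the sphere is conjugate to a rotation. Apply it to an invariant planar piece $P$, with its boundary circles coned off. If $f|_P\neq\Id$, then at most two boundary circles are invariant, and the period of every other one is the order of $f|_P$.

\begin{lem}\label{L:straight}
Let $f$ be reduced, and let $P$ be an invariant piece which is an annulus, a disc or a sphere, with each boundary circle invariant. Then $f|_P$ belongs to an area-preserving circle action on $P$ which extends the rotations of the adjacent annuli.
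\end{lem}

\begin{proof}
The map $f$ is a rigid rotation on a collar of each adjacent annulus. If $f|_P\neq\Id$, it has no fixed point in an annulus, one in a disc and two in a sphere, and it generates a free action elsewhere. If $f|_P=\Id$, choose this number of points arbitrarily. Near these points $f$ is a linear rotation in suitable Darboux coordinates. Remove small round discs about them and pass to the quotient by $f$. The result is an annulus with action-angle coordinates given near its boundary. Extend them by Moser's theorem and lift.
\end{proof}

So on a connected union of invariant annuli and such pieces, $f$ rotates each orbit of one circle action by an angle which depends smoothly on the orbit. We also call such a map a twist.

\section{Proofs}

\subsection{Moving nested diffeomorphisms by one commutator}

For an interval $J=[x,y]\subset[0,1]$, let $R(J)$ be the rectangle
$$[x+\delta,y-\delta]\times[\delta,1-\delta],\qquad\delta=\varepsilon(2-|J|),$$
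with its corners slightly rounded. Only finitely many intervals will occur at a time, and we take $\varepsilon$ and the rounding small. Then:
\begin{itemize}
\item $R(J)\subset\operatorname{int}R(J')$ if $J\subsetneq J'$;
\item $R(J)\cap R(J')=\emptyset$ if $J$ and $J'$ do not overlap, that is, have disjoint interiors;
\item $R$ commutes with horizontal translations, and the area of $R(J)$ is as close to $|J|$ as we wish.
\end{itemize}
A \emph{tile of level $k$} is an interval $[i2^{-k},(i+1)2^{-k}]\subset[0,1]$. Let $B$ be the interior of $R([0,1])$.

\begin{prop}\label{P:transport}
Let $\mathcal Q$ be a finite set of tiles. For each $q\in\mathcal Q$ let $h_q\in\Ham(\operatorname{int}R(q))$, let $q^*$ be a tile of the same level as $q$, and let $h_q^*$ be the translate of $h_q$ to $R(q^*)$. Assume that for all $q,r\in\mathcal Q$:
\begin{enumerate}
\item[(a)] if $r\subsetneq q$, then $\supp h_q\cap R(r)=\emptyset$;
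\item[(b)] $q^*$ does not overlap $r$, and it does not overlap $r^*$ unless $q^*=r^*$;
\item[(c)] if $q^*=r^*$, then $h_q^*$ and $h_r^*$ commute.
\end{enumerate}
Then $\big(\prod h_q\big)\big(\prod h_q^*\big)^{-1}$ is a commutator in $\Ham(B)$.
\end{prop}

\begin{proof}
\emph{Step 1. The odometer.} Let $N$ be the largest level in $\mathcal Q$, and let $e_k$ and $u_k$ be the leftmost and rightmost tiles of level $k$. For $1\leq j\leq N$ choose $\sigma_j\in\Ham(\operatorname{int}R(u_{j-1}))$ which interchanges, by translations, the rectangles of the two halves of $u_{j-1}$. Put $\sigma=\sigma_1\circ\dots\circ\sigma_N$.

Let $k\leq N$, and number the tiles of level $k$ by their binary digits read in reverse order. Then $\sigma$ permutes their rectangles by adding $1$ modulo $2^k$, and it is a translation on each of them except $R(u_k)$. Hence for every tile $q$ of level $k$ there is a unique $i(q)\in\{0,\dots,2^k-1\}$ such that $\sigma^{i(q)}$ translates $R(e_k)$ onto $R(q)$. Moreover, $\sigma^nR(e_k)$ equals $R(e_k)$ if $2^k\mid n$, and is disjoint from it otherwise. For $q\in\mathcal Q$ of level $k$ put
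$$g_q=\sigma^{-i(q)}h_q\,\sigma^{i(q)}=\sigma^{-i(q^*)}h_q^*\,\sigma^{i(q^*)}.$$
This element is supported in $R(e_k)$.

\emph{Step 2. A system of labelled arcs.} In the strip $\B R\times[0,1]$ mark the points $p_m=(m,\frac12)$, $m\in\B Z$. Put $S_k=(-\frac12,2^k-\frac12)\times(0,1)$. For each $q\in\mathcal Q$ of level $k$ we shall draw an embedded arc $\gamma_q\subset S_k$ from $p_{i(q)}$ to $p_{i(q^*)}$, avoiding the other marked points. Its horizontal translate $\gamma_q+n$, $n\in\B Z$, gets the \emph{label} $\sigma^{-n}g_q\sigma^n$.

A \emph{$k$-obstacle} is a translate of an arc of level less than $k$ whose label has support meeting $R(e_k)$. We draw the arcs by induction on the level, so that:
\begin{enumerate}
\item[(A)] arcs $\gamma_q,\gamma_r$ of the same level are disjoint, except for a common terminal point when $q^*=r^*$;
\item[(B)] an arc $\gamma_q$ of level $k$ is disjoint from all $k$-obstacles.
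\end{enumerate}

Suppose this is done below level $k$. If $\gamma_r+n$ is a $k$-obstacle and $r$ has level $j$, then $\sigma^{-n}R(e_j)$ meets $R(e_k)\subset R(e_j)$, so $2^j\mid n$. The obstacle lies in $S_j+n$, which is either contained in $S_k$ or disjoint from it.

Consider two $k$-obstacles $\gamma_r+n$ and $\gamma_{r'}+n'$, of levels $j\leq j'$. If $j<j'$, then the label of $\gamma_r+n-n'$ has support meeting $\sigma^{n'}R(e_k)\subset R(e_{j'})$. So $\gamma_r+n-n'$ is a $j'$-obstacle, and the two arcs are disjoint by (B). If $j=j'$, the arcs lie in disjoint rectangles unless $n=n'$, and then (A) applies. Thus the $k$-obstacles in $S_k$ form a finite disjoint union of stars.

Next, let $q\in\mathcal Q$ have level $k$. We claim that neither $p_{i(q)}$ nor $p_{i(q^*)}$ lies on a $k$-obstacle. A translate of $\gamma_r$ which starts at $p_m$ has label $\sigma^{-m}h_r\sigma^m$, and one which ends at $p_m$ has label $\sigma^{-m}h_r^*\sigma^m$. If it is a $k$-obstacle, then $\sigma^mR(e_k)$ meets $\supp h_r$ or $R(r^*)$, where $r$ has level less than $k$. For $m=i(q)$ or $i(q^*)$, the rectangle $\sigma^mR(e_k)$ is $R(q)$ or $R(q^*)$. All four cases are excluded by (a) and (b).

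A finite forest does not separate $S_k$. So we can draw the arcs of level $k$ one after another, in the complement of the obstacles and of the arcs already drawn. Each new arc starts at a marked point not yet used, so the union remains a forest. This completes the induction. After a small perturbation, all translates are transverse to each other and to the lines $x=\pm\frac12$.

\emph{Step 3. Holonomy.} Any two translates which meet have commuting labels. Indeed, we may assume that they are $\gamma_q$ and $\gamma_r+n$, where $q$ has level $k$ and $r$ has level at most $k$. If the level of $r$ is smaller, the labels have disjoint supports by (B). If the levels are equal and $2^k\nmid n$, the supports are again disjoint. If the levels are equal and $2^k\mid n$, then $n=0$, and (A) and (c) apply.

To a generic path in the strip minus the marked points, assign the ordered product of the labels of the arcs that it crosses, with exponent $1$ or $-1$ according to the sign of the crossing. Since labels commute at intersection points, this holonomy is invariant under homotopy with fixed endpoints.

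Let $b$ be the holonomy of the left side of the square $[-\frac12,\frac12]\times[0,1]$. The right side has holonomy $\sigma^{-1}b\sigma$, and the horizontal sides cross no arcs. So the boundary of the square has holonomy $\sigma^{-1}b\sigma b^{-1}$. This boundary is freely homotopic to a small loop around $p_0$. The arcs starting at $p_0$ have labels $h_q$, and those ending there have labels $h_q^*$, one of each for every $q\in\mathcal Q$. Hence $\big(\prod h_q\big)\big(\prod h_q^*\big)^{-1}$ is conjugate to a commutator.
\end{proof}

\subsection{The norm of a multitwist}

Let $w$ be a multitwist in a disc. Its annuli form a forest under nesting. To an annulus $A$ with $I$-range $[\alpha,\beta]$ assign a \emph{length} $\ell(A)\in(\alpha,\beta)$ with $\ell(A)\geq\beta/2$. The lengths of the children of $A$ add up to less than $\ell(A)$.

For each annulus with children, declare one child of largest length to be \emph{heavy}. The annuli are then partitioned into \emph{chains}, that is, maximal sequences in which each term is the heavy child of the previous one. The \emph{size} $|\mathcal C|$ of a chain $\mathcal C$ is the length of its outermost annulus. A chain is a \emph{child} of $\mathcal C$ if its outermost annulus is a non-heavy child of an annulus of $\mathcal C$. Its size is then less than $|\mathcal C|/2$. In particular, chains whose sizes differ by a factor of at most $2$ are not nested. By Lemma \ref{L:multi}, the part of $w$ carried by one chain is autonomous.

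\begin{prop}\label{P:step}
There are constants $a_0>0$ and $K_1$ with the following property. Let $D_0\subset D$ be discs of areas $a_0$ and $3$, and let $w\neq\Id$ be a multitwist in $D_0$. Then $w=gF$, where $\|g\|_D\leq K_1$, and $F$ is a multitwist with fewer annuli in a disc $D_1\subset D_0$ of area $a_0/2$.
\end{prop}

\begin{proof}
Fix $k_0$ with $\eta:=\sum_{k\geq k_0}2^{-k/2}\leq10^{-4}$, and put $a_0=2^{-k_0-3}$.

\emph{Step 1. Intervals.} We represent each annulus $A$ by an interval of length $\ell(A)$ in $[a_0,2a_0]$, with the same nesting pattern. The intervals of a chain $\mathcal C$ all start at one point, its \emph{base}, and extend from it in the same direction. The largest of them is denoted $J(\mathcal C)$, and $E(\mathcal C)$ is the set of all their endpoints.

The outermost chains get disjoint intervals. If $A'$ is the heavy child of an annulus $A$ of $\mathcal C$, we place the other children of $A$ disjointly in the interior of the difference of the intervals of $A$ and $A'$. Their chains get the direction \emph{opposite} to that of $\mathcal C$. Thus for every child $\mathcal C'$ of $\mathcal C$:
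\begin{enumerate}
\item[(i)] $J(\mathcal C')$ misses $E(\mathcal C)$ and is at distance at least $|\mathcal C'|$ from the base of $\mathcal C$;
\item[(ii)] the base of $\mathcal C'$ is the end of $J(\mathcal C')$ farther from the base of $\mathcal C$.
\end{enumerate}

\emph{Step 2. Colouring.} Fix a chain $\mathcal C'$, and let $W$ be the closed $20|\mathcal C'|$-neighbourhood of $J(\mathcal C')$. It has length $L=41|\mathcal C'|$. We claim that at most $744$ chains $\mathcal C$ with $|\mathcal C|\geq|\mathcal C'|$ satisfy $E(\mathcal C)\cap W\neq\emptyset$.

Those with $|\mathcal C|\leq L$ lie in an interval of length $3L$, and they cover each point at most $6$ times. So there are at most $6\cdot123=738$ of them.

If $|\mathcal C|>L$, then $J(\mathcal C)$ contains an end $z$ of $W$. The chains of size greater than $L$ whose intervals contain $z$ form a sequence of successive children. Let $\mathcal C_1$ be the first one with $E(\mathcal C_1)\cap W\neq\emptyset$, and suppose that it is followed by $\mathcal C_2,\mathcal C_3,\mathcal C_4$. Since $J(\mathcal C_2)$ misses $E(\mathcal C_1)$, one of its ends is within $L$ of $z$. This end is not the base of $\mathcal C_2$, by (i) applied to $\mathcal C_3$. By (ii), the base of $\mathcal C_3$ lies between $z$ and this end, so it is within $L$ of $z$. This contradicts (i) applied to $\mathcal C_4$. So each end of $W$ accounts for at most three chains, and the claim follows.

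Colour the chains greedily, in order of decreasing size, with $750$ colours. We obtain, for distinct chains of the same colour,
\begin{equation}\label{eq:sep}
\dist\big(E(\mathcal C),J(\mathcal C')\big)>20|\mathcal C'|\qquad\text{whenever }|\mathcal C|\geq|\mathcal C'|.
\end{equation}

\emph{Step 3. The remainder.} Define the \emph{level} $k$ of a chain and a number $d(\mathcal C)$ by
$$4|\mathcal C|\leq2^{-k}<8|\mathcal C|,\qquad d(\mathcal C)=2^{-\lceil3k/2\rceil}.$$
Then $k\geq k_0$ and $d(\mathcal C)\leq8\cdot2^{-k/2}|\mathcal C|\leq8\eta|\mathcal C|$. Passing to a child raises the level, so it at least halves $d$. Chains of one level have disjoint intervals. Therefore $\sum_{\mathcal C}d(\mathcal C)\leq8\eta a_0$.

\emph{Discard} a chain $\mathcal C'$ if $J(\mathcal C')$ comes within $10d(\mathcal C)$ of an end of $J(\mathcal C)$, for another chain $\mathcal C$ of the same colour with $|\mathcal C|\geq|\mathcal C'|$. In that case \eqref{eq:sep} gives $|\mathcal C'|<d(\mathcal C)/2$. So a chain of maximal size is not discarded, and the intervals of the discarded chains cover a set of measure at most $44\sum d(\mathcal C)$.

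Let $F$ be the part of $w$ carried by the discarded chains. Their annuli lie in disjoint closed discs of total area at most $88\cdot8\eta a_0<a_0/2$. So $F$ is as required. It remains to bound the norm of the part of $w$ carried by the remaining chains of one colour. From now on we consider only these chains.

\emph{Step 4. Rounding the bases.} Starting with the outermost chains, translate each chain $\mathcal C$, together with all chains inside it, by at most $d(\mathcal C)$, so that its base lies in $d(\mathcal C)\B Z$. All intervals stay in $(0,3a_0)$. We claim that afterwards
\begin{equation}\label{eq:sep2}
\dist\big(E(\mathcal C),J(\mathcal C')\big)>8|\mathcal C'|\qquad\text{whenever }\mathcal C\neq\mathcal C',\ |\mathcal C|\geq|\mathcal C'|.
\end{equation}

Suppose first that $\mathcal C'$ is inside $\mathcal C$. Let $\mathcal A'$ be the largest chain strictly inside $\mathcal C$ which contains or equals $\mathcal C'$. The distance was greater than $20|\mathcal A'|$ by \eqref{eq:sep}, and it changes by at most $2d(\mathcal A')\leq2|\mathcal A'|$.

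Otherwise, let $\mathcal A$ and $\mathcal A'$ be the largest chains which contain or equal $\mathcal C$ and $\mathcal C'$ respectively, and do not contain the other one. Let $s$ be the original distance between $J(\mathcal A)$ and $J(\mathcal A')$. Then $s>20|\mathcal C'|$ by \eqref{eq:sep}. Also $s>10\max(d(\mathcal A),d(\mathcal A'))$, since neither chain was discarded. The relative displacement of $\mathcal C$ and $\mathcal C'$ is at most $2d(\mathcal A)+2d(\mathcal A')<0.4s$. This proves \eqref{eq:sep2}.

The same estimates hold throughout the translation, so the nesting pattern is unchanged.

\emph{Step 5. Tiles.} The sets $2^{-k}\B Z$ and $2^{-k}\B Z-\frac13$ are at distance $2^{-k}/3$. So if $\mathcal C$ has level $k$, then $J(\mathcal C)$ or $J(\mathcal C)+\frac13$ lies in the interior of a tile of level $k$. Split the chains into two families accordingly, and translate the second family by $\frac13$.

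Fix one family. Each chain $\mathcal C$ in it lies in the interior of a tile $q(\mathcal C)\subset[0,\frac12]$ of its own level. This tile is shorter than $8|\mathcal C|$. By \eqref{eq:sep2}, distinct chains have distinct tiles, and
\begin{equation}\label{eq:avoid}
q(\mathcal C')\subsetneq q(\mathcal C)\quad\Longrightarrow\quad q(\mathcal C')\cap E(\mathcal C)=\emptyset.
\end{equation}

The \emph{type} of a chain consists of its level, its direction, and the position of its base relative to its tile. By Step 4 there are at most $4\cdot2^{k/2}$ types of level $k$. Assign to each type which occurs a tile of its level in $[\frac12,1]$, so that these tiles do not overlap. This is possible because their total length is at most $4\eta<\frac12$: place them in order of decreasing length. For $q=q(\mathcal C)$, let $q^*$ be the tile assigned to the type of $\mathcal C$.

\emph{Step 6. The commutator.} Identify $D$ with a planar disc containing the unit square. For an interval $J$, let $\tau_J$ be a twist of degree one in a very thin collar of $\partial R(J)$, chosen compatibly with translations. For $q=q(\mathcal C)$ put $h_q=\prod\tau_J^{n_J}$. Here $J$ runs over the intervals of $\mathcal C$, and $n_J$ is the degree of $w$ on the corresponding annulus.

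Condition (a) of Proposition \ref{P:transport} follows from \eqref{eq:avoid}, and (b) holds by construction. Chains of the same type have the same base and direction after translation to $q^*$. So the twists which arrive in $R(q^*)$ are supported in linearly nested annuli. This gives (c). By Lemma \ref{L:multi}(1) it also shows that $\prod h_q^*$ is autonomous. Proposition \ref{P:transport} and Lemma \ref{L:comm} now give $\|\prod h_q\|_D\leq5$.

For small $\varepsilon$, Lemma \ref{L:multi}(2) compares $\prod h_q$ with the part of $w$ carried by the family. That part therefore has norm at most $6$. There are at most $1500$ families in all, so we may take $K_1=9000$.
\end{proof}

\begin{thm}\label{T:multi}
There is a constant $K_2$ such that $\|w\|_D\leq K_2$ for every multitwist $w$ in a disc $D$.
\end{thm}

\begin{proof}
Put $\Lambda=3/a_0$. Apply Proposition \ref{P:step} repeatedly, rescaling the area each time, until no annuli remain. By Lemma \ref{L:halving}, a multitwist in a disc of area $a$ has norm at most $K_1+4$ in any larger disc of area greater than $4\Lambda a$.

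Now let $\area(D)=1$ and $\kappa=1/(21\Lambda)$. There are at most $2^{-j}/\kappa$ chains with size in $(2^j\kappa,2^{j+1}\kappa]$. So at most $2/\kappa$ chains have size greater than $\kappa$, and each contributes an autonomous factor. The other chains lie in disjoint closed discs of area at most $2\kappa$ each. Divide these discs into at most $1/\kappa$ groups of total area at most $4\kappa$. Each group lies in a disc of area $5\kappa$, so its part of $w$ has norm at most $K_1+4$.
\end{proof}

\subsection{Reduced diffeomorphisms of discs and spheres}

Let $f$ be a reduced diffeomorphism of a disc or of the sphere. The pieces and the annuli are the vertices and edges of a finite tree, on which $f$ acts without inversions. So there is an invariant piece, which we take as the root. In a disc we take the outer piece, which is fixed pointwise.

The invariant pieces and annuli form a subtree. Its complement consists of discs $U$, each attached to an invariant piece $P$ along a non-invariant boundary circle. The period $m\geq2$ of $U$ is the order of $f|_P$, so $f^m$ is the identity near $\partial U$. Choose one disc $U$ from each orbit. Let $F$ be equal to $f^m$ on each chosen disc and to the identity elsewhere, and write
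\begin{equation}\label{eq:split}
f=f_0F.
\end{equation}
Then $F$ is reduced, and the chosen discs cover less than half of the area. The map $f_0^m$ is the identity on the orbit of $U$. Hence $f_0$ is reduced, with the invariant annuli of $f$ as its system. Each piece of $f_0$ is fixed pointwise, or is an annulus, a disc or the whole sphere.

\begin{prop}\label{P:reduced}
There is a constant $K_3$ such that $\|f\|_D\leq K_3$ for every reduced $f\in\Ham(D)$. Every reduced diffeomorphism of the sphere has autonomous norm at most $2K_3$.
\end{prop}

\begin{proof}
In a disc, Lemma \ref{L:straight} shows that $f_0$ is the identity outside disjoint annuli and discs, on each of which it is a twist. The twists of the discs together form one autonomous map. So $\|f_0\|_D\leq K_2+1$ by Theorem \ref{T:multi}.

The map $F$ is the identity or has fewer annuli than $f$, and it is a reduced element of a disc of half the area. Repeat \eqref{eq:split} until the remainder is trivial. The first three steps cost at most $3(K_2+1)$ and leave a remainder in a disc of area $\area(D)/8$. Lemma \ref{L:halving} with $\Lambda=1$ applies to this remainder. So we may take $K_3=4(K_2+1)+4$.

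On the sphere, $F$ is a product of reduced elements of disjoint discs. If some piece of $f_0$ is fixed pointwise, then $f_0$ is a reduced element of a disc. Otherwise Lemma \ref{L:straight} shows that $f_0$ is a twist of the whole sphere, and so it is autonomous.
\end{proof}

\subsection{Morse--Bott first integrals}

The local argument below uses shift functions along a flow, as in \cite{Mak}.

\begin{prop}\label{P:Bott}
If $f\in\Ham(\B\Sigma)$ preserves a non-constant Morse--Bott function $\Phi$, then $f$ is integrable of finite type.
\end{prop}

\begin{proof}
A \emph{leaf} is a component of a level set of $\Phi$. There are finitely many singular leaves: extrema, critical circles, and graphs whose vertices are saddles. For small $\delta>0$, let $N_\delta$ be the union of the components of the sets $\Phi^{-1}[c-\delta,c+\delta]$, with $c$ a critical value, which contain singular leaves. This set is $f$-invariant.

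Choose $g=f^m$, $m\geq1$, which preserves every singular leaf, every branch at a saddle and each side of every critical circle. Then $g$ preserves each leaf in $N_\delta$. We claim that, for small $\delta$, we have $g=\varphi_H$ on $N_\delta$ for a smooth function $H$ constant on leaves.

Near a critical circle the leaves form a smooth circle fibration. In its action-angle coordinates $g$ is a twist, which gives $H$.

Near an extremum there are Darboux coordinates $z$ in which $\Phi$ is a function of $|z|^2$ \cite{CV}. The map $g$ commutes with the flow of $\Phi$, hence with rotations. So $g(z)=e^{i\rho(|z|^2)}z$, where $\rho$ is smooth because $g(x)/x$ is a smooth even function of the real variable $x$. This again gives $H$.

Let $\Gamma$ be a leaf containing saddles, and let $\psi_t$ be the flow of $\Phi$. In Morse coordinates at a saddle, $\Phi=c+xy$ and $X_\Phi=\lambda\,(x\partial_x-y\partial_y)$, where $\lambda$ does not vanish. Since $g$ preserves $xy$ and the four half-axes, $g(x,y)=(e^ux,e^{-u}y)$ for a smooth function $u$. Hence $g(z)=\psi_{\tau(z)}(z)$ near the saddle, where
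$$\tau(x,y)=\int_0^{u(x,y)}\frac{ds}{\lambda(e^sx,e^{-s}y)}.$$
An open edge of $\Gamma$ is a non-periodic orbit. So near each of its points a flow box gives a unique smooth germ $\tau$ with the same property. These germs define $\tau$ on a neighbourhood of $\Gamma$. By uniqueness, and since $g$ commutes with $\psi_t$, the function $\tau$ is constant along orbits near $\Gamma$. So the form $\tau\,d\Phi$ is closed. It vanishes on the edges of $\Gamma$, hence it equals $dH$ near $\Gamma$. Then $X_H=\tau X_\Phi$ and $\varphi_H=g$. This proves the claim.

The functions $H\circ f^i$ are constant on leaves, so they Poisson commute, and each of them generates $g$ on $N_\delta$. Thus $\sum_{i=0}^{m-1}H\circ f^i$ is $f$-invariant and generates $f^{m^2}$ on $N_\delta$. Multiply it by a cut-off function of $\Phi$ which equals $1$ on $N_{\delta/2}$, and extend by zero to obtain $G$. The closure of the complement of $N_{\delta/4}$ is a union of model annuli whose circles are regular leaves, and $\Phi$ is monotone across each of them. These annuli, the function $G$ and $p=m^2$ satisfy the definition.
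\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $f$ be integrable of finite type, with $G$ and $p$ as in the definition. The autonomous map $\varphi_{G/p}$ commutes with $f$ and preserves every circle. So $\varphi_{G/p}^{-1}f$ is reduced and Hamiltonian. At the cost of one factor we may assume that $f$ itself is reduced. The sphere is covered by Proposition \ref{P:reduced}, so let $\B\Sigma$ have positive genus.

Consider the maximal discs bounded by boundary circles of inessential annuli. They are disjoint and permuted by $f$. Choose one disc $U$ from each orbit, and let $m\geq1$ be its period. Near $\partial U$ the map $f^m$ is a rigid rotation. Extend the coordinates of the outer annulus of $U$ to polar coordinates on $U$. There is $F$, compactly supported in the chosen discs, such that $f_0=fF^{-1}$ has $f_0^m$ equal to this rotation on all of $U$. The map $f_0$ is Hamiltonian and reduced, with the essential annuli as its system.

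A Hamiltonian diffeomorphism cannot displace an essential circle. So $f_0$ preserves each of its annuli, and hence each of its pieces $P$ and each boundary circle. We have $\chi(P)\leq0$. On $H_1(P;\B Q)$ the map $f_0$ has finite order. It acts trivially on the image in $H_1(\B\Sigma;\B Q)$, and also on the kernel, which is spanned by boundary classes. So it acts trivially, and every power of $f_0|_P$ has Lefschetz number $\chi(P)$.

A non-trivial periodic orientation-preserving diffeomorphism of $P$ has only isolated interior fixed points, of index $1$. Hence a power of $f_0|_P$ which has a fixed point is the identity, and $f_0|_P=\Id$ if $\chi(P)<0$. If $P$ is the whole torus, then $f_0$ has a fixed point \cite{CZ} and is again the identity.

In particular, $f_0^m$ fixes the centre of $U$, so it is the identity on $U$. Therefore $F=f^m$ on $U$. Thus $F$ is a product of reduced elements of disjoint discs, and $\|F\|_{\Aut}\leq K_3$.

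We claim that $f_0$ is autonomous. If there are no essential annuli, then $f_0=\Id$. Otherwise apply Lemma \ref{L:straight} to all annular pieces.

Suppose that the genus is at least two. Then $f_0$ is a twist on each of several disjoint, pairwise non-isotopic essential annuli, and the identity elsewhere. Dehn twists about such annuli freely generate a free abelian subgroup of the mapping class group \cite{FM}, so all the degrees vanish. Hence $f_0$ is the time-one map of a symplectic vector field $\rho(I)\partial_\theta$ supported in the annuli. The flux group is trivial and $f_0$ is Hamiltonian, so this field is Hamiltonian.

Suppose that $\B\Sigma$ is a torus, of area $1$. All pieces are annuli, and $f_0$ is a twist for a free circle action with moment map $I\colon\B\Sigma\to\B R/\B Z$. Since $f_0$ is isotopic to the identity, its rotation angle lifts to a real-valued function $\rho(I)$. Since $f_0$ is Hamiltonian, the flux $\int\rho\,dI$ is an integer. After subtracting this integer from $\rho$, the field $\rho(I)\partial_\theta$ is Hamiltonian and still generates $f_0$.

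This proves the claim, and the theorem holds with $C=2K_3+1$. \qed

\begin{proof}[Proof of Corollary \ref{C:main}]
The first assertion follows from Theorem \ref{T:main}, since autonomous maps are of finite type.

For the second, note that $\Ham(\B\Sigma)$ is a Polish group in the $C^\infty$-topology. It is the union of the sets $A_k=\{f:\|f\|_{\Aut}\leq k\}$. Each $A_k$ is a continuous image of $C^\infty(\B\Sigma)^k$, so it has the Baire property \cite[Theorem 21.6]{Ke}. Some $A_k$ is not meagre, and then $A_{2k}$ is a neighbourhood of the identity by the Pettis theorem \cite[Theorem 9.9]{Ke}. So every $C^\infty$-limit of integrable maps of finite type has autonomous norm at most $C+2k$.
\end{proof}

\end{document}
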